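\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,sort&compress,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Subexponential Helicity Sums and Subfactorial Color Expansions for Event Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of the hard matrix element limits the multiplicities that can be simulated for the High Luminosity LHC. Part of this cost comes from unobserved quantum numbers. For $n$ partons, existing exact methods sum over exponentially many helicity configurations, and they obtain the leading terms of the $1/N_c$ expansion from factorially many color orderings. We show that neither enumeration is necessary. The helicity sum of a squared color-ordered tree amplitude can be computed exactly in $2^{O(\sqrt{n\log n})}$ operations. Every fixed order in $1/N_c$ of the helicity-summed $n$-gluon matrix element can be computed exactly in $(c\log n)^n$ operations, with $c$ independent of $n$. Both results follow from one recursion, which acts on the square of the amplitude. Under the exponential time hypothesis, both exponents are optimal up to constant factors among algorithms that accept general Feynman rules. The results are asymptotic, and no implementation is reported.
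\end{abstract}

\section{Introduction}

Measurements at the Large Hadron Collider (LHC) are compared with theory through simulated events, and the high-luminosity phase will need far larger samples than exist today. At high jet multiplicity, most of the generation time goes into the hard matrix element~\cite{Hoche}. Isaacson~\cite{Isaacson} identifies the exponential growth of this cost as a central problem and reviews four responses: GPUs, learned matrix elements, learned phase space, and the reduction of negative weights. None of them changes how an exact matrix element scales with the number $n$ of particles.

A single ordered amplitude at fixed helicities is cheap, since the Berends--Giele recursion gives it in $O(n^3)$ operations~\cite{BG,Duhr}. The expensive parts are the sums over helicities and color orderings. These can be sampled, at the price of additional variance, or summed explicitly~\cite{BlockGen}.

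Here we evaluate the sums exactly without listing their terms. The exponential helicity sum becomes subexponential, and the factorial sum at each fixed order in $1/N_c$ becomes $(n!)^{o(1)}$. These results are stated and compared with earlier work in Sec.~\ref{sec:sums}. The recursion behind them is constructed and proved correct in Sec.~\ref{sec:rec}. Finally, Sec.~\ref{sec:limits} shows that a model-independent algorithm cannot do substantially better.

\section{Matrix Elements: Helicity and Color Sums}\label{sec:sums}

Let $n\ge4$, and let $\sigma=(\sigma_1,\dots,\sigma_n)$ be an ordering of the particles with $\sigma_n=n$. An auxiliary tensor field reduces the four-gluon vertex to three-point vertices~\cite{Duhr,BlockGen}. The Berends--Giele recursion then has the form
\begin{equation}\label{eq:BG}
J^\nu(\sigma_i..\sigma_j)=\sum_{l=i}^{j-1}\sum_{\lambda,\mu}
V^\nu_{\lambda\mu}\big(\{\sigma_i..\sigma_l\},\{\sigma_{l+1}..\sigma_j\}\big)\,
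J^\lambda(\sigma_i..\sigma_l)\,J^\mu(\sigma_{l+1}..\sigma_j).
\end{equation}
We absorb the propagators and external wave functions into $V$, so that the index of an external line is its helicity. Thus $J^\nu(i)=\delta^\nu_{h_i}$, and the amplitude is $A(\sigma,h)=J^{h_n}(\sigma_1..\sigma_{n-1})$. The indices take a bounded number $q$ of values, with $q=10$ for gluons. Ordered amplitudes with massless or massive quarks have the same form.

We assume only that each entry $V^\nu_{\lambda\mu}(P,Q)$ can be computed in polynomial time. The momenta are arbitrary as long as the propagators are finite. Costs count exact arithmetic operations and bookkeeping, and logarithms are to base two.

Define the helicity-summed interference
\begin{equation}
I(\sigma,\tau)=\sum_h A(\sigma,h)\,A(\tau,h)^* .
\end{equation}
For $n$ gluons, the full amplitude is $\mathcal M=\sum_\sigma \mathrm{Tr}(T^{a_{\sigma_1}}\cdots T^{a_{\sigma_n}})A(\sigma,h)$, with $\mathrm{Tr}(T^aT^b)=\delta^{ab}$. The $U(1)$ gluon decouples, so the $SU(N_c)$ color sum can be done with the $U(N_c)$ Fierz identity~\cite{MP}. A pair of orderings gives $n-2g(\sigma,\tau)$ index loops, where $g$ is the genus of the double-line diagram~\cite{tHooft}. Therefore
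\begin{equation}\label{eq:expansion}
\sum_{\rm colors}\sum_h|\mathcal M|^2=\sum_{g\ge0}N_c^{\,n-2g}\,C_g,
\qquad C_g=\sum_{g(\sigma,\tau)=g}I(\sigma,\tau).
\end{equation}
The coefficient $C_0=\sum_\sigma I(\sigma,\sigma)$ is the leading color term. Adding $C_1$ gives next-to-leading color accuracy.

\subsection{Helicity Sums}

Comix~\cite{Comix}, MadGraph~\cite{Recycling} and pyAmpliCol~\cite{pyAmpliCol} reuse currents between helicity configurations. This saves much work, but each contributing helicity amplitude is still formed. In AmpliCol, which integrates one color ordering at a time, the explicit helicity sum is the reason that the leading color matrix element scales as $2^n$~\cite{AmpliCol}. This growth can be removed.

\begin{theorem}\label{th:hel}
For two orderings of genus $g$, the sum $I(\sigma,\tau)$ can be computed exactly and deterministically in $2^{O(\sqrt{(g+1)\,n\log n})}$ operations. In particular, $\sum_h|A(\sigma,h)|^2$ can be computed in $2^{O(\sqrt{n\log n})}$ operations.
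\end{theorem}

\subsection{Color Expansion}

Truncating the $1/N_c$ expansion leaves polynomially many entries in each row of the color matrix~\cite{NLC,Lifson}. The number of rows remains factorial, and the phase-space symmetry that removes them does not apply point by point. The symmetric-group Fourier transform of Ref.~\cite{FFT} contracts the whole matrix, also at factorial cost.

At fixed $N_c$, color-dressed and multiplet recursions give the complete color sum in exponential time~\cite{Duhr,Multiplet}. They do not separate the coefficients $C_g$, and interpolating in $N_c$ requires values of $N_c$ that grow with $n$. The individual terms are needed, for example, to pass a color ordering to a leading color shower, and in the reweighting factor of Ref.~\cite{AmpliCol}. On the other side, the complete sum has been shown to contain the permanent~\cite{Zhang}.

\begin{theorem}\label{th:col}
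There is a constant $c$, depending only on $q$, such that for $g+1\le n/\log^2 n$ the coefficient $C_g$ can be computed exactly and deterministically in $\big(c\,(g+1)\log n\big)^n$ operations.
\end{theorem}

Both theorems also hold with any subset of the helicities fixed, since this only sets entries of $V$ to zero. They also give exact samplers. Within the cost of Theorem~\ref{th:hel} one can draw $h$, and within that of Theorem~\ref{th:col} one can draw $(\sigma,h)$, with probability proportional to $|A(\sigma,h)|^2$. Table~\ref{tab:cost} compares the costs. We know of no earlier exact method that is subexponential in the first two rows or subfactorial in the last two.

\begin{table}[h]
\caption{Cost of exact evaluation at one phase-space point, including all helicity sectors, for fixed $g$. The last column applies to general Feynman rules and assumes the exponential time hypothesis (ETH).}
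\label{tab:cost}
\begin{center}
\begin{tabular}{llll}
\br
Quantity & Earlier methods & This work & Excluded by ETH\\
\mr
$I(\sigma,\sigma)$ & $2^{\Theta(n)}$ & $2^{O(\sqrt{n\log n})}$ & $2^{o(\sqrt{n\log n})}$\\
$I(\sigma,\tau)$, genus $g$ & $2^{\Theta(n)}$ & $2^{O(\sqrt{n\log n})}$ & \\
$C_0$ & $2^{\Theta(n\log n)}$ & $2^{n\log\log n+O(n)}$ & $2^{o(n\log\log n)}$\\
$C_g$ & $2^{\Theta(n\log n)}$ & $2^{n\log\log n+O(n)}$ & \\
\br
\end{tabular}
\end{center}
\end{table}

\section{Matrix Elements: A Recursion for the Square}\label{sec:rec}

A diagram of $A$ sewn to a diagram of $A^*$ is a graph on a surface of genus $g$. Planar graphs have small separators~\cite{LT}, and it is known that one planar tensor network can therefore be contracted in subexponential time~\cite{Kourtis}. Here there are exponentially many networks, with different separators. They must share intermediate results, and each must be counted exactly once.

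Marx and Miltzow~\cite{MM} solved a similar problem when counting the triangulations of a planar point set in time $n^{O(\sqrt n)}$. Their work is the closest to ours in method, and we take from it the idea of making separators canonical by counting the vertices in distance layers. We also use Baker's removal of every $k$-th layer~\cite{Baker} and the tree--cotree decomposition~\cite{Eppstein}. To these we add a locally checkable spanning tree that gives short cuts at any genus, and a grouping into blocks that balances the two costs of describing a cut. All the required facts are proved below.

\subsection{Diagrams as Tilings}

Fix the relative permutation $\pi$, so that $\tau_j=\sigma_{\pi(j)}$ and $\pi(n)=n$. Let $\Omega$ be the set of all orderings $\sigma$ with a prescribed initial segment. The segment may be empty, or it may fix $\sigma$ completely. We will compute
\begin{equation}\label{eq:target}
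\sum_{\sigma\in\Omega}I(\sigma,\sigma\circ\pi).
\end{equation}

Take two convex $n$-gons $\Pi_1$ and $\Pi_2$ with corners $0,\dots,n-1$. In each, side $i$ runs from corner $i-1$ to corner $i$ (mod $n$). Glue side $j$ of $\Pi_2$ to side $\pi(j)$ of $\Pi_1$, preserving the direction, and orient the two polygons oppositely. The result is a closed surface. Its \emph{vertices} are the classes of identified corners. They are the index loops of Eq.~\eqref{eq:expansion}, so there are $n-2g$ of them.

An \emph{arc} is a side, or a diagonal of one of the polygons. A \emph{tile} is a triangle spanned by three corners of one polygon. A \emph{tiling} is a triangulation of both polygons. It has $2n-4$ tiles and $3n-6$ arcs, and each arc borders two distinct tiles.

Planar cubic trees are dual to triangulations of a polygon, so a tiling is a pair of Feynman diagrams. Attach the set $X_i=\{\sigma_1,\dots,\sigma_i\}$ to corner $i$ of $\Pi_1$, and $Y_j=\{\tau_1,\dots,\tau_j\}$ to corner $j$ of $\Pi_2$. Attach an index to each arc. The tile $t$ of $\Pi_1$ with corners $i<l<j$ has weight
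\begin{equation}
w(t)=V^\nu_{\lambda\mu}(X_l\setminus X_i,\;X_j\setminus X_l),
\end{equation}
where $\lambda,\mu,\nu$ are the indices on $(i,l),(l,j),(i,j)$. Tiles of $\Pi_2$ use $Y$ and $V^*$. By Eq.~\eqref{eq:BG}, $I(\sigma,\tau)$ is the sum of $\prod_t w(t)$ over tilings and indices. The indices on the sides are the helicities.

Each vertex contains the same number $\kappa$ of corners from both polygons, and $\sum(\kappa-1)=2g$. Corner $i$ of $\Pi_1$ has $\kappa=1$ exactly when side $i+1$ also follows side $i$ in $\Pi_2$. Call a vertex \emph{special} if $\kappa>1$ or if it contains corner $0$ of $\Pi_1$. There are at most $2g+1$ special vertices, and they contain at most $4g+1$ corners of each polygon.

Choose an integer $b\ge1$. Make each special vertex a \emph{block}, and cut the runs of other vertices along $\Pi_1$ into blocks of at most $b$ consecutive vertices. This gives
\begin{equation}
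K\le n/b+6g+2
\end{equation}
blocks, which do not depend on the tiling. The sides joining consecutive vertices of a block are called \emph{links}. The block containing corner $0$ is $B_0$.

\subsection{A Canonical Spanning Tree}

Fix a total order on all arcs, an integer $k\ge1$, and a residue $r\in\{0,\dots,k-1\}$. In a given tiling, the \emph{level} $d(B)$ of a block is its distance from $B_0$ after each block is contracted to a point. Levels congruent to $r$ modulo $k$ are \emph{cut levels}. A \emph{level arc} joins two different blocks on the same cut level. A \emph{cluster} is a connected component of the blocks under level arcs, so a block off the cut levels is a cluster by itself.

For $B\neq B_0$ define:
\begin{itemize}
\item $f(B)$, the first arc from $B$ to level $d(B)-1$;
\item the \emph{exit arc} $a(B)$, the first of the arcs $f(B')$ with $B'$ in the cluster of $B$;
\item $\delta(B)$, the distance along level arcs from $B$ to the block where $a(B)$ starts;
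\item the \emph{parent arc} $p(B)$, which is $a(B)$ if $\delta(B)=0$, and otherwise the first level arc from $B$ to a block with $\delta=\delta(B)-1$.
\end{itemize}
Following a parent arc lowers $(d,\delta)$ lexicographically. Hence the links and parent arcs form a spanning tree $F$ of the vertices. The other arcs of the tiling are called \emph{open}.

We now treat $(d,f,a,\delta,p)$ as a label carried by each vertex of a block. The label of $B_0$ is just $d=0$. The other labels have $1\le d<K$ and $0\le\delta<K$, so each takes $n^{O(1)}$ values.

\begin{lemma}\label{lem:local}
There are conditions on a single tile and the labels of its vertices such that, in every tiling, exactly one labeling satisfies them on all tiles. It is the labeling defined above.
\end{lemma}

\begin{proof}
Impose the following, with level arcs defined by the labels $d$.
\begin{enumerate}
\item Labels agree along links, and $d$ changes by at most one along each arc.
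\item The arcs $f(B)$ and $p(B)$ belong to the tiling and have an end in $B$. The arc $f(B)$ leads to level $d(B)-1$, and no earlier arc at $B$ does.
\item $a(B)\le f(B)$, with equality exactly when $\delta(B)=0$. Along a level arc, $a$ is constant and $\delta$ changes by at most one.
\item If $\delta(B)=0$, then $p(B)=f(B)$. Otherwise $p(B)$ is a level arc to a block with $\delta=\delta(B)-1$, and no earlier arc at $B$ has this property.
\end{enumerate}
The true labels satisfy these conditions. Conversely, (i) shows that $d$ is at most the distance from $B_0$, and following $f$ shows that it is at least that distance. So $d$, $f$ and the clusters are correct. By (iii), $a$ is constant on a cluster and no later than any of its arcs $f$. Following $p$ leads to a block with $\delta=0$, so $a$ is the first of these arcs and that block is unique. The argument used for $d$ now identifies $\delta$, and (iv) identifies $p$.

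All but one of the conditions involve a single label, or a single arc and the labels at its ends. The exception is that a named arc must be present. A side is always present. A diagonal starting at a corner of $B$ is absent exactly when it enters the interior of a tile at that corner, and this can be forbidden tile by tile.
\end{proof}

Let $D$ be the graph whose nodes are the tiles and whose edges are the open arcs. For a set $R$ of tiles, let $\partial R$ be its boundary. Every vertex has even degree in $\partial R$, so a nonempty boundary cannot lie inside the tree $F$. It follows that $D$ is connected. The next lemma supplies the short cuts.

\begin{lemma}\label{lem:short}
Suppose that at most $K/k$ blocks lie on cut levels. If both $R$ and its complement are nonempty and connected in $D$, then $\partial R$ meets at most $m=K/k+3(2g+1)k$ blocks.
\end{lemma}

\begin{proof}
The graph $D$ has $2n-4$ nodes and $(3n-6)-(n-2g-1)=2n-5+2g$ edges. Connecting $R$ and its complement internally takes at least $2n-6$ edges. Hence $\partial R$ contains at most $2g+1$ open arcs.

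Let $\Lambda$ be a cluster on a cut level $j>0$, and consider the arcs from $\Lambda$ to level $j-1$. A tile containing such an arc has all its vertices on levels $j-1$ and $j$, and those on level $j$ lie in $\Lambda$. It therefore contains exactly two such arcs. Summing over the tiles of $R$ shows that $\partial R$ contains an even number of them. Only one of them, the exit arc of $\Lambda$, belongs to $F$. So if this exit arc lies in $\partial R$, an open arc from $\Lambda$ to level $j-1$ does too. Consequently $\partial R$ contains at most $2g+1$ exit arcs of clusters on cut levels.

Call a block a \emph{source} if it contains the lower end of one of these exit arcs, or an end of an open arc of $\partial R$. There are at most $3(2g+1)$ sources.

Suppose that $\partial R$ meets a block $B$ that is neither a source nor on a cut level. Apart from links, the arcs of $\partial R$ at $B$ are parent arcs. Their number is even, and it is nonzero because the links contain no cycle. At most one of them is $p(B)$, so another is $p(B')$ for a block $B'$ on level $d(B)+1$. This is not a cut level, since otherwise $B$ would be a source.

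We repeat the argument with $B'$ until we reach a source. This takes fewer than $k$ steps, because at most $k-1$ consecutive levels are uncut. Thus every block met by $\partial R$ lies on a cut level or is reached from a source along fewer than $k$ parent arcs.
\end{proof}

\subsection{The Recursion}

A \emph{labeled tile} has an index on each arc. At each vertex it has a block label and the sets $X_i,Y_j$ for the corners of that vertex. We require that it satisfy the conditions of Lemma~\ref{lem:local}, and that its sets come from some $\sigma\in\Omega$.

A \emph{configuration} is a tiling by labeled tiles that agree on common arcs and vertices. Since every side lies in a tile, the sets at its two ends differ by one particle, which is the same for $X$ and $Y$. The sets of a configuration therefore come from a single $\sigma\in\Omega$. By Lemma~\ref{lem:local}, Eq.~\eqref{eq:target} is the sum of $\prod_t w(t)$ over configurations, for any choice of $r$.

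We now regard boundaries as formal sums of oriented arcs, each carrying its index and all the data at its ends. Reversing an arc changes its sign. Whether an arc is open can be read from these data. The \emph{pivot} of a boundary $\beta\ne0$ is its first open arc, with its orientation. The pivot of $\beta=0$ is side $n$, oriented as in $\Pi_1$.

Set $M=\lfloor 3m\rfloor+3$. A \emph{step} for $\beta$ consists of a labeled tile $t$ and an unordered set of boundaries $\beta_1,\dots,\beta_s$, with $0\le s\le3$ and $\beta=\partial t+\sum_i\beta_i$, such that:
\begin{enumerate}
\item[(a)] $\partial t$ contains the pivot of $\beta$;
\item[(b)] each $\beta_i$ contains the reverse of an open arc of $\partial t$;
\item[(c)] no open arc occurs in two different $\beta_i$;
\item[(d)] the coefficients of $\beta$ and the $\beta_i$ are $0$ or $\pm1$, and the arcs of $t$ and the $\beta_i$ do not cross and meet at most $M$ blocks. Each arc has one index, each block has one label, and all the sets come from one $\sigma\in\Omega$.
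\end{enumerate}

We use a formal variable $u$ to count tiles, and $z_0,\dots,z_{k-1}$ to count blocks by level. Assign each block $B$ to the tile of $\Pi_1$ that contains side $i+1$, where $i$ is the first corner of $\Pi_1$ in $B$. Let $z(t)$ be the product of $z_{d(B)\bmod k}$ over the blocks assigned to $t$. The recursion is
\begin{equation}\label{eq:rec}
Z(\beta)=\sum_{\text{steps for }\beta}u\,z(t)\,w(t)\prod_{i=1}^{s}Z(\beta_i).
\end{equation}
It determines all $Z(\beta)$ order by order in $u$.

\begin{lemma}\label{lem:once}
Let $K_0+\dots+K_{k-1}=K$ and $K_r\le K/k$. The coefficient of $u^{2n-4}\prod_j z_j^{K_j}$ in $Z(0)$ is the sum of $\prod_t w(t)$ over the configurations that have, for every $j$, exactly $K_j$ blocks on levels congruent to $j$.
\end{lemma}

\begin{proof}
Unfolding Eq.~\eqref{eq:rec} writes the coefficient as a sum over trees of steps. We show that these trees correspond one-to-one to the stated configurations.

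\emph{Every tree gives a configuration.} Its $2n-4$ tiles, counted with multiplicity, have total boundary zero. The diagonals cancel within each polygon, so the tiles of $\Pi_1$ have as boundary some multiple $\ell$ of the perimeter. Cancellation on the sides gives the same $\ell$ for $\Pi_2$. By counting winding numbers, a generic point of either polygon is covered $\ell$ times. Adding up the angles at the corners shows that each polygon holds $\ell(n-2)$ tiles. Hence $\ell=1$, and the tiles form a tiling. Each arc now lies in exactly two tiles, whose data must agree for the boundary to cancel. Going around a vertex shows that its data agree in all tiles.

\emph{A configuration has at most one tree.} Consider a step for $\beta$ in its tree. The tiles used in this step and below it form a set $R$ with $\partial R=\beta$. Define $R_i$ in the same way for $\beta_i$. By (b) and induction from the leaves, each of these sets is connected in $D$. By (c), no edge of $D$ joins two different $R_i$. So the $R_i$ are the components of $R\setminus\{t\}$ in $D$. By (a), $t$ is the tile of $R$ on the pivot. The tree is therefore determined, starting from the set of all tiles.

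\emph{Every stated configuration has a tree.} Start from all tiles, remove the tile on the pivot, split the rest into components of $D$, and repeat. Since $D$ is connected, a pivot always exists and (a)--(c) hold. The complement of each $R_i$ is connected in $D$. Indeed, it consists of $t$, the other $R_j$, which are attached to $t$, and the complement of $R$. The last is empty at the first step. At later steps it is connected by induction and attached to $t$ through the pivot. Lemma~\ref{lem:short} now applies to each $R_i$, so each step meets at most $3m+3$ blocks. The rest of (d) holds in any configuration.
\end{proof}

To obtain Eq.~\eqref{eq:target}, run the recursion once for each $r$. From run $r$, add the coefficients of those vectors $(K_0,\dots,K_{k-1})$ with sum $K$ whose first minimal entry is $K_r$. These satisfy $K_r\le K/k$. The vector depends only on the tiling, so every term of Eq.~\eqref{eq:target} is counted exactly once.

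\subsection{Operation Count}

Choose $k=\lceil\sqrt{K/(g+1)}\,\rceil$. Then
\begin{equation}\label{eq:M}
M=O\Big(\sqrt{(g+1)\,n/b}+g+1\Big),\qquad M\ge\max(k,\,4g+1).
\end{equation}
To list the steps, first choose at most $M$ blocks and their labels, in $n^{O(M)}$ ways. These blocks contain $O(Mb)$ corners. A noncrossing set of arcs on them has $O(Mb)$ elements and, by the Catalan bound on triangulations, can be chosen in $2^{O(Mb)}$ ways. The indices and coefficients give another factor $2^{O(Mb)}$.

Let $\Xi$ bound the number of choices for the sets $X_i,Y_j$ on the chosen blocks. The polynomials in Eq.~\eqref{eq:rec} can be truncated at degree $2n-4$ in $u$ and degree $K$ in each $z_j$, which leaves $n^{O(k)}$ coefficients. The total cost is thus
\begin{equation}\label{eq:cost}
2^{O(M(b+\log n))}\;\Xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:hel}]
Take $\Omega=\{\sigma\}$, so that $\Xi=1$, and set $b=\lceil\log n\rceil$. If $(g+1)\log n\le n$, Eq.~\eqref{eq:M} gives $M(b+\log n)=O(\sqrt{(g+1)n\log n})$. Otherwise the explicit helicity sum already meets the claimed bound.
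\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:col}]
Let $\Omega$ contain all orderings. Mark the corners of $\Pi_1$ that lie in a chosen block or a special vertex. They divide the perimeter into at most $Mb$ links and at most $M+4g+1\le2M$ other stretches. The set of particles on each link and stretch determines $X_i$ at every marked corner.

These data also determine $Y_j$ at the marked vertices. The set $Y_j$ consists of the particles on sides $\pi(1),\dots,\pi(j)$ of $\Pi_1$. Suppose that a corner separates one of these sides from a side not among them. If it has $\kappa>1$, it is special. If it has $\kappa=1$, the two sides are consecutive in $\Pi_2$, so it is glued to corner $j$ or corner $0$ of $\Pi_2$. In each case it is marked, and $Y_j$ is a union of whole links and stretches.

Choosing a particle for each link and a stretch for each remaining particle gives
\begin{equation}
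\Xi\le n^{Mb}\,(2M)^n .
\end{equation}
Now set $b=\lceil n/((g+1)\log^2n)\rceil$. By the assumption on $g$, we have $M=O((g+1)\log n)$ and $Mb\log n=O(n)$. Equation~\eqref{eq:cost} becomes $2^{O(n)}(2M)^n$.

It remains to sum over the $\pi$ of genus $g$. Such a $\pi$ is determined by the successor of each side in $\Pi_2$, and this differs from $i\mapsto i+1$ for at most $4g$ sides. All candidates can therefore be listed in $n^{O(g+1)}=2^{O(n)}$ operations, a factor that is absorbed into $c^n$.
\end{proof}

For sampling, take $\pi$ to be the identity, so that all terms $|A(\sigma,h)|^2$ are nonnegative. Draw $\sigma_1,\sigma_2,\dots$ and then $h_1,h_2,\dots$ in turn from their conditional probabilities. Each is a ratio of two sums of the form~\eqref{eq:target}, so $O(n^2)$ evaluations suffice.

\section{Limits on Further Speedups}\label{sec:limits}

The recursion uses no property of the Feynman rules beyond Eq.~\eqref{eq:BG}. We now show that this generality fixes both exponents. A related lower bound, for monotone circuits computing the coefficientwise product of two noncommutative polynomials, appears in Ref.~\cite{AJS}.

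The ETH states that 3-SAT has no algorithm that is subexponential in the number of variables. By the sparsification lemma~\cite{IPZ}, it implies that formulas with at most $N$ variables and at most $N$ clauses cannot be decided in time $2^{o(N)}$.

\begin{theorem}\label{th:lower}
Assume the ETH. Consider rules $V$ with a sufficiently large constant $q$, two helicities, and entries $0$ or $1$ given by a polynomial-size Boolean circuit. No algorithm computes $I(\sigma,\sigma)$ for all such rules in time $2^{o(\sqrt{n\log n})}$, and none computes $C_0=\sum_\sigma I(\sigma,\sigma)$ in time $2^{o(n\log\log n)}$.
\end{theorem}

In both cases we construct two nonnegative amplitudes $A$ and $A'$ such that $\sum AA'>0$ exactly when a given formula is satisfiable. This suffices, because
\begin{equation}
2\sum AA'=\sum(A+A')^2-\sum A^2-\sum A'^2 ,
\end{equation}
and $A+A'$ again has the form~\eqref{eq:BG}. To see this, tag each internal index as belonging to $A$ or $A'$, and require equal tags at every vertex.

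The diagrams are built from \emph{ladders}. A ladder starts from one particle and absorbs its neighbors one at a time, on the left or the right. Each vertex can test the set absorbed so far, the new particle and its helicity, while the internal index serves as a finite memory. A further chain of vertices joins completed ladders and single particles from left to right. Particle $n$ is a spectator of fixed helicity.

\subsection{Helicity Sums}

Split the clauses into $G=O(N/\log N)$ groups of at most $\lfloor(\log N)/3\rfloor$ clauses. An assignment to the variables of one group can then be coded by an integer $0\le y<N$.

Fix the ordering and divide it into rows $0,\dots,2G-1$. Each row holds $2N$ letters from $\{0,1,\text{blank}\}$, and each letter is coded by two helicities. Write the even rows backward. A ladder starting between two adjacent rows then reads both in the same direction.

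For $j=1,\dots,G$, the amplitude $A$ has a ladder on rows $2j-2$ and $2j-1$. It requires that:
\begin{itemize}
\item the even row is a word $x\in\{0,1\}^N$ followed by blanks;
\item the odd row is the same word, preceded by $y<N$ blanks and followed by blanks;
\item $y$ codes an assignment that satisfies group $j$ and agrees with $x$.
\end{itemize}
The ladder skips the initial blanks and then reads the two rows alternately. When it compares the two copies of $x_i$, the ends of the absorbed interval reveal $i$, $y$ and $j$. Hence finite memory is enough for all three tests.

For $j=1,\dots,G-1$, the amplitude $A'$ has a ladder requiring rows $2j-1$ and $2j$ to agree once blanks are deleted. It accepts anything in the first and last rows.

If $AA'>0$, all rows contain the same $x$, and this $x$ satisfies every group. Conversely, a satisfying $x$ gives helicities with $AA'>0$. Since $n=8GN+1=O(N^2/\log N)$, we have $\sqrt{n\log n}=O(N)$. This proves the first part of Theorem~\ref{th:lower}.

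\subsection{Color Orderings}

Now fix all helicities. Choose an even $L=\Theta(N/\log N)$ with $(L/2)\lfloor\log(L/2)\rfloor\ge N$. Choose a power of two $G=\Theta(\log N/\log\log N)$, with a constant large enough that $L\log G\ge3\lceil N/G\rceil$. Split the clauses into $G$ groups of at most $\lceil N/G\rceil$ clauses.

There are two kinds of particles. For $s=0,\dots,2G-1$, row $s$ consists of particles $(s,1),\dots,(s,L)$ in some order $\rho$. This order spells a word $x\in\{0,1\}^N$. For $i\le L/2$, the lowest $\lfloor\log(L/2)\rfloor$ bits of the rank of $\rho(i)$ among the values not yet used are the next bits of $x$, and surplus bits are ignored. Every $x$ can be spelled in this way.

The other particles are triples $(i,e,v)$, with $1\le i\le L$, $e\in\{1,2\}$ and $v\in\mathbb Z_{2G}$. A \emph{header} contains one particle $(i,e,v_{i,e})$ for each pair $(i,e)$. It spells the word with letters $v_{i,1}+v_{i,2}$, which is long enough to code an assignment for one group.

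Any $G$ words can be spelled by disjoint headers, in the manner of a write-once memory code~\cite{RS}. When the next header is chosen, more than $G$ values remain free for each $(i,e)$. Two subsets of $\mathbb Z_{2G}$ of this size have every element as a sum.

The amplitude $A$ accepts orderings made of $G$ units followed by the unused header particles. Unit $j$ is row $2j-2$ written backward, then a header, then row $2j-1$. Its ladder absorbs the header and then takes particles alternately from the two rows. After each pair it requires the same set of second labels to have been absorbed from both rows, which forces them to have the same order.

While the rows are absorbed, each vertex sees the whole header and can compute the bits of $x$ spelled by the new particle. It requires the header to code an assignment that satisfies group $j$ and agrees with those bits.

The amplitude $A'$ uses the same comparison to require that rows $2j-1$ and $2j$ are adjacent and have the same order, for $j=1,\dots,G-1$. It accepts the particles outside these rows singly.

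Again $AA'>0$ for some ordering exactly when one $x$ satisfies all groups. Here $n=6GL+1=O(N/\log\log N)$, so $n\log\log n=O(N)$. This completes the proof of Theorem~\ref{th:lower}.

\section{Conclusions}

Exact sums over helicities and color orderings do not require a list of their terms. A recursion for the squared amplitude reduces the helicity sum for one ordering from $2^{\Theta(n)}$ to $2^{O(\sqrt{n\log n})}$ operations. It reduces every fixed order of the gluon color expansion from factorial cost to $(c\log n)^n$. It involves no approximation or phase-space cut, and it also gives exact sampling of leading color orderings and helicities.

These are statements about scaling. The constants in the exponents are large, the recursion stores a table of subexponential or subfactorial size, and rounding errors have not been analyzed. We do not claim a speedup at present LHC multiplicities. For the complete color sum at $N_c=3$, exponential recursions remain asymptotically faster than Theorem~\ref{th:col}.

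The lower bounds concern general rules and leave room for methods specific to QCD. Under the ETH, any further improvement in the order of either exponent will have to use special properties of the interactions.

\end{document}
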